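\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{que}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\mfz}{\mathfrak{z}}

\begin{document}

\title{Cohen-Macaulay actions and restriction to subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Cohen-Macaulay property of an action of a compact connected Lie group $G$ is inherited by all closed connected subgroups, provided that the isotropy algebras span $\mfg$. For simple $G$ this covers every action that is not locally free. The property is inherited if and only if some isotropy group has rank at least $\rk G-1$ and the identity components of all isotropy groups act equivariantly formally.

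For every other such action there are tori of each dimension from $2$ to $\rk G-1$ whose action is not Cohen-Macaulay. This answers a question of Goertsches and Rollenske. The obstruction is a homogeneous polynomial map which we attach to any torus action without fixed points.
\end{abstract}
\maketitle

\section{Introduction}

Equivariant formality owes much of its usefulness to the fact that it survives restriction to subgroups. It can only hold, however, if some isotropy group has maximal rank. For the remaining actions Goertsches and T\"oben \cite{GT} proposed to require instead that the equivariant cohomology be a Cohen-Macaulay module. This condition is equivalent to the exactness of a suitable Atiyah-Bredon sequence, see \cite{GT} and, for the general theory, \cite{AFP,Franz}. Goertsches and Rollenske proved that it can be tested on a maximal torus, and asked whether it is inherited by arbitrary subtori \cite[Question 2.11]{GR}. This was known for subtori containing a locally free subtorus of the largest possible dimension \cite[Remark 6.3]{GT}, and for subtori cut out by a regular linear form \cite[Proposition 2.12]{GR}.

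It is easy to write down a single counterexample, see Example \ref{ex:two}. The aim of this paper is to decide for which actions the answer is positive. Let $G$ be a compact connected Lie group acting on a compact manifold $M$. By the \emph{corank} of the action we mean the difference between $\rk G$ and the highest rank of an isotropy group. We assume that the isotropy algebras span $\mfg$. For simple $G$ this excludes only the locally free actions, for which the answer is trivially positive.

We show that corank two is already a complete obstruction. If the corank is at least two, then for every $m$ with $2\leq m\leq \rk G-1$ there is an $m$-dimensional torus in $G$ whose action is not Cohen-Macaulay. No assumption on $M$ is needed, and the conclusion holds even if all subgroups with a fixed point act equivariantly formally.

After recalling the minimal Hirsch-Brown model in Section \ref{sec:prep}, we consider in Section \ref{sec:form} the Pl\"ucker coordinates of the kernel of its differential. Their terms of lowest degree form a homogeneous polynomial map, the \emph{leading form}. It is constant exactly for Cohen-Macaulay actions of corank one. On the other hand, if the general two-dimensional torus through a circle with fixed points acts in a Cohen-Macaulay fashion, then the leading form is constant in the direction of this circle. In Section \ref{sec:tori} we play these two facts against each other.

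Section \ref{sec:groups} contains the main result, Theorem \ref{thm:main}: all closed connected subgroups act in a Cohen-Macaulay fashion if and only if the $G$-action is Cohen-Macaulay of corank at most one and the identity components of the isotropy groups act equivariantly formally. It suffices to test the tori of any one dimension between $2$ and $\rk G-1$. The same conditions characterise the actions all of whose restrictions are equivariantly injective. If the isotropy algebras do not span $\mfg$ we obtain a necessary condition, but not a classification.

\section{Preparations}\label{sec:prep}

Throughout, $M$ is a nonempty compact manifold, actions are smooth, and cohomology has real coefficients. If a compact connected Lie group $G$ acts on $M$, we put
\[
b_G=\max_{p\in M}\rk\mfg_p,\qquad c_G=\rk G-b_G,\qquad M_{b,G}=\{p\in M\mid \rk \mfg_p=b_G\}.
\]
Thus $c_G$ is the corank. The action is \emph{equivariantly formal} if $H^*_G(M)$ is a free $S(\mfg^*)^G$-module, \emph{Cohen-Macaulay} if this module is Cohen-Macaulay, and \emph{equivariantly injective} if $H^*_G(M)\to H^*_G(M_{b,G})$ is injective. For commutative algebra we refer to \cite{BH}. We will use the following known facts.

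\begin{prop}\label{prop:known}
Let $T$ be a maximal torus of $G$.
\begin{enumerate}
\item We have $b_G=b_T$. The $G$-action is equivariantly formal, respectively Cohen-Macaulay, if and only if the $T$-action is.
\item The $G$-action is equivariantly formal if and only if it is Cohen-Macaulay and $c_G=0$.
\item The $S(\mft^*)$-module $H^*_T(M)$ is finitely generated of dimension $b_T$. Its minimal primes are the vanishing ideals of the maximal isotropy algebras.
\item The module $H^*_T(M_{b,T})$ is Cohen-Macaulay of dimension $b_T$. Cohen-Macaulay $G$-actions are equivariantly injective.
\end{enumerate}
\end{prop}

See \cite[Propositions 2.4, 2.5, 2.7 and Section 5]{GR} for (1) and (2), \cite[Lemma 2.8 and Remark 6.1]{GR} for (3), and \cite[Corollary 5.3 and Theorem 5.5]{GR} together with \cite[Theorem 6.2]{GT} for (4). Graded Cohen-Macaulay modules are equidimensional. Hence (3) implies that every isotropy algebra of a Cohen-Macaulay $T$-action lies in one of dimension $b_T$.

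We call a subspace of $\mft$ \emph{rational} if it is the Lie algebra of a subtorus, and a vector rational if it lies in the rational span of the integral lattice. A $T$-action has only finitely many isotropy algebras, so a general rational subspace of dimension at most $c_T$ meets all of them trivially. Therefore $c_T$ is the largest dimension of a subtorus that acts locally freely. In particular $c_K\leq c_T$ for every subtorus $K\subset T$.

\begin{dfn}
Let $V$ be a finite-dimensional real vector space, and grade $S(V^*)$ so that linear forms have degree two. A \emph{minimal complex} on $V$ is a module $F=S(V^*)\otimes H$, with $H\neq 0$ a finite-dimensional graded vector space, together with an $S(V^*)$-linear differential $D$ of degree one whose matrix entries have no constant term. For a subspace $U\subset V$ we write $(F_U,D_U)$ for the minimal complex obtained by restricting these entries to $U$.
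\end{dfn}

The cohomology $H(F)$ is never zero, because the nonzero elements of lowest degree in $F$ are cocycles but not coboundaries. The next proposition is the minimal Hirsch-Brown model, cf.~\cite{AP}, taken relative to a locally free subtorus.

\begin{prop}\label{prop:model}
Let $T_0\subset T$ be a subtorus acting locally freely, and let $V$ be a rational complement of $\mft_0$ in $\mft$. There is a minimal complex $F$ on $V$ with the following property. If $U\subset V$ is rational and $K$ is the subtorus with Lie algebra $\mft_0\oplus U$, then
\[
H(F_U)\cong H^*_K(M)
\]
as graded $S(U^*)$-modules. The dimension and the depth of this module agree with those of $H^*_K(M)$ over $S(\mfk^*)$.
\end{prop}
\begin{proof}
Let $C=\Omega(M)^T\otimes S(\mft_0^*)$, with the Cartan differential $d_0$ of $T_0$. The Cartan complex of $T$ is $S(V^*)\otimes C$ with differential $d_0+\delta$, where $\delta=-\sum v_j^*\otimes\iota_{v_j}$ for a basis $(v_j)$ of $V$. As $T$ is connected, the equivariant cohomology of any subtorus can be computed with $T$-invariant forms, see the proof of \cite[Proposition 2.12]{GR}. So $S(U^*)\otimes C$ computes $H^*_K(M)$. In particular $H:=H(C)=H^*_{T_0}(M)$, which is finite-dimensional because $b_{T_0}=0$.

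Choose a contraction of $C$ onto $H$, with inclusion $i$, projection $\pi$ and homotopy $h$ satisfying $i\pi-1=d_0h+hd_0$. The operator $h\delta$ lowers the degree in $C$ by two, so it is locally nilpotent. The perturbation lemma \cite{Crainic} yields the differential $D=\sum_{j\geq 0}\pi\delta(h\delta)^j i$ on $F=S(V^*)\otimes H$, and an $S(V^*)$-linear homotopy equivalence between $F$ and the Cartan complex. Every term of $D$ contains $\delta$, so $F$ is minimal. The homotopy equivalence remains one after restriction to $U$.

It follows that $H^*_K(M)$ is finitely generated over the subring $S(U^*)$ of $S(\mfk^*)$. Hence its dimension and depth can be computed over either ring.
\end{proof}

\begin{lem}\label{lem:pd}
Let $F$ be a minimal complex on $V$.
\begin{enumerate}
\item $H(F)$ is free if and only if $D=0$.
\item $\depth H(F)\geq \dim V-1$ if and only if $\ker D$ is a direct summand of $F$.
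\end{enumerate}
\end{lem}
\begin{proof}
By the Auslander-Buchsbaum formula, the inequality in (2) says that $H(F)$ has projective dimension at most one. If $\ker D$ is a direct summand, then $\ker D$ and $\im D\cong F/\ker D$ are projective, so this is the case. If $D=0$, then $H(F)=F$ is free.

Conversely, let $0\to P_1\to P_0\to H(F)\to 0$ be a minimal graded free resolution. After shifting the degrees of $P_1$ we may view $P=P_0\oplus P_1$ as a minimal complex. Lift $P_0\to H(F)$ to a map $P_0\to\ker D$. Its restriction to $P_1$ takes values in $\im D$ and can be lifted through $D$. This gives a quasi-isomorphism $\varphi:P\to F$.

The cone of $\varphi$ is free and acyclic. By the long exact cohomology sequence it stays acyclic when we divide by the coordinates of $V$ one after another. Thus $\varphi$ is a quasi-isomorphism modulo the ideal generated by $V^*$. Modulo this ideal both differentials vanish, so $\varphi$ is an isomorphism by Nakayama's lemma. Hence $\ker D=\varphi(P_0)$ is a direct summand. If $H(F)$ is free, then $P_1=0$ and $D=0$.
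\end{proof}

The first part of the following corollary is the known positive answer from \cite[Remark 6.3]{GT}.

\begin{cor}\label{cor:transversal}
Consider an action of a torus $T$ on $M$.
\begin{enumerate}
\item If the action is Cohen-Macaulay and $K\subset T$ is a subtorus with $c_K=c_T$, then the $K$-action is Cohen-Macaulay.
\item Let $c_T<m\leq\dim T$. If the actions of all $m$-dimensional subtori are Cohen-Macaulay, then so is the $T$-action.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Proposition \ref{prop:model} with $\dim T_0=c_T$, choosing $T_0\subset K$ in (1). An isotropy algebra of dimension $b_T$ is then a complement of $\mft_0$. For rational $U\subset V$ it follows that the highest isotropy dimension of $\mft_0\oplus U$ is $\dim U$. So the action of the corresponding subtorus is Cohen-Macaulay if and only if $H(F_U)$ is free, that is, $D_U=0$. This proves (1). In (2) we find that $D$ vanishes on all rational subspaces of dimension $m-c_T\geq 1$. Their union is dense in $V$, so $D=0$.
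\end{proof}

\section{The leading form of a torsion complex}\label{sec:form}

In this section $F=S\otimes H$ is a minimal complex on $V$ whose cohomology is a torsion module over $S=S(V^*)$. Let $Q$ be the field of fractions of $S$. The complex $Q\otimes H$ is exact, so $\dim H=2n$ is even and $E=\ker D$ has rank $n$.

Let $\Lambda^nH$ be the ordinary exterior power of the vector space $H$, with the basis induced by a homogeneous basis of $H$. Choose homogeneous elements $z_1,\dots,z_n\in E$ that are linearly independent over $Q$. The coordinates of $z_1\wedge\dots\wedge z_n$ are homogeneous polynomials, in general of different degrees. Dividing by their greatest common divisor we obtain an element
\[
\omega_F\in S\otimes\Lambda^nH
\]
with coprime homogeneous coordinates. It spans the line $\Lambda^n(Q\otimes_SE)$, and is therefore unique up to a nonzero real factor. We regard it as a polynomial map $V\to\Lambda^nH$.

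\begin{dfn}
The \emph{leading form} $e_F:V\to\Lambda^nH$ is the nonzero homogeneous part of lowest polynomial degree of $\omega_F$.
\end{dfn}

\begin{ex}\label{ex:two}
Let $T$ act on a product of unit spheres in complex representations. The model of Proposition \ref{prop:model}, with $T_0$ trivial, is the Koszul complex on the Euler classes of these representations, each of which is the product of the weights. Take two spheres, with nonzero Euler classes $fg_1$ and $fg_2$, where $g_1$ and $g_2$ are coprime. If $a_1,a_2$ are the Koszul generators, then $E$ is generated by $1$ and $g_2a_1-g_1a_2$, so
\[
\omega_F=g_2\,(1\wedge a_1)-g_1\,(1\wedge a_2).
\]
The leading form is constant if and only if one Euler class divides the other.

For instance, the standard $T^4$-action on $S^3\times S^3$ is Cohen-Macaulay, as its Euler classes form a regular sequence. It contains a two-dimensional torus with Euler classes $x^2$ and $xy$. The equivariant cohomology of this torus has dimension one and contains the summand $\RR[x,y]/(x^2,xy)$ of depth zero.
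\end{ex}

\begin{lem}\label{lem:constant}
We have $\depth H(F)\geq\dim V-1$ if and only if $\omega_F(0)\neq 0$, that is, if and only if $e_F$ is constant.
\end{lem}
\begin{proof}
By Lemma \ref{lem:pd} we have to show that $E$ is a direct summand if and only if $\omega_F(0)\neq 0$. If $E$ is a direct summand, then it has a homogeneous basis, which stays linearly independent at $0\in V$. Its exterior product has a nonzero constant coordinate and is thus a real multiple of $\omega_F$.

Conversely, let the coordinate $\omega_I$ be a nonzero constant, where $I$ is a set of $n$ basis vectors of $H$. Then $Q\otimes_SE$ is the graph of a linear map from the span of $I$ to the span of the remaining basis vectors. The matrix entries of this map are quotients $\pm\omega_J/\omega_I$ of Pl\"ucker coordinates, so they lie in $S$. Hence $E=F\cap(Q\otimes_SE)$ is the graph of an $S$-linear map, and therefore a direct summand.
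\end{proof}

\begin{lem}\label{lem:restrict}
Let $U\subset V$ be a subspace such that $H(F_U)$ is a torsion module. Then $\omega_F|_U=g\cdot\omega_{F_U}$ for a homogeneous polynomial $g$ on $U$.
\end{lem}
\begin{proof}
We may assume that $\omega_F|_U\neq0$. The contractions of $\omega_F$ with elements of $\Lambda^{n-1}H^*$ lie in $\ker D$, so those of $\omega_F|_U$ lie in $\ker D_U$. Over a field, an $n$-vector belongs to the $n$-th exterior power of the span of its contractions. As $\ker D_U$ has rank $n$, we get $\omega_F|_U=g\cdot\omega_{F_U}$ for a rational function $g$. The coordinates of $\omega_{F_U}$ are coprime, so $g$ is a polynomial. It divides a nonzero homogeneous polynomial, so it is homogeneous.
\end{proof}

We now restrict $F$ to the planes through a given vector. The idea of testing an object on all lines through one point of projective space is familiar from the theory of vector bundles, cf.~\cite[Section I.3]{OSS}. We write $\partial_\xi$ for the derivative in the direction $\xi$.

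\begin{prop}\label{prop:pencil}
Let $\xi\in V$ be such that $\partial_\xi e_F\neq0$. Then there is a nonzero polynomial $q$ on $V$ with the following property: if $q(\eta)\neq0$, then $\xi$ and $\eta$ span a plane $U$, and $H(F_U)$ is a torsion module of depth zero.
\end{prop}
\begin{proof}
Coprime homogeneous polynomials in one variable include a nonzero constant. As $e_F$ is not constant, we have $\dim V\geq2$. Choose linear coordinates $s,u_1,\dots,u_k$ on $V$ such that the $u_j$ vanish on $\xi$. The coordinates of $\omega_F$ are coprime in $\RR[u][s]$, hence by Gauss' lemma in the principal ideal domain $\RR(u)[s]$. Clearing denominators, we see that the ideal which they generate in $S$ contains a nonzero polynomial $\rho\in\RR[u]$. This ideal is homogeneous, so we may take $\rho$ homogeneous, say of degree $d$.

Let $q$ be the product of $u_1$, $\rho$, a nonzero coordinate of $\partial_\xi e_F$ and a nonzero $n\times n$ minor of $D$. Suppose that $q(\eta)\neq0$. Then $U=\{x\xi+y\eta\}$ is a plane. Moreover $D_U$ has rank $n$, so $H(F_U)$ is a torsion module. By Lemma \ref{lem:restrict} we have $\omega_F|_U=g\cdot\omega_{F_U}$. The polynomial $g$ divides all coordinates of $\omega_F|_U$, hence it divides
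\[
\rho|_U=\rho(\eta)\,y^d\neq0.
\]
Up to a real factor, therefore, $g=y^j$ for some $j$.

Assume that $H(F_U)$ has positive depth. Then $\omega_{F_U}(0)\neq0$ by Lemma \ref{lem:constant}. The part of lowest degree of $\omega_F|_U$ is thus $y^j\,\omega_{F_U}(0)$, which does not depend on $x$. On the other hand $(\partial_\xi e_F)(\eta)\neq0$. So $e_F|_U$ is nonzero, which makes it the part of lowest degree of $\omega_F|_U$, and it does depend on $x$. This is a contradiction.
\end{proof}

\section{Restriction to subtori}\label{sec:tori}

Consider an action of an $r$-dimensional torus $T$ on $M$, and write $b=b_T$ and $c=c_T$. If $c=0$ and the action is Cohen-Macaulay, then all subtori act equivariantly formally. We treat the cases $c=1$ and $c\geq2$ in turn.

\begin{prop}\label{prop:corankone}
Assume that the $T$-action is Cohen-Macaulay and that $c=1$.
\begin{enumerate}
\item The action of every subtorus without fixed points is Cohen-Macaulay.
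\item If some subtorus with a fixed point does not act equivariantly formally, then for every $m$ with $1\leq m\leq r-1$ there is an $m$-dimensional subtorus whose action is not Cohen-Macaulay.
\end{enumerate}
\end{prop}
\begin{proof}
Let $F$ be the model of Proposition \ref{prop:model} with $T_0$ trivial. Its cohomology has dimension and depth $r-1$, so $\omega_F(0)\neq0$ by Lemma \ref{lem:constant}.

If $K$ has no fixed points, then $H(F_\mfk)$ has dimension $b_K\leq\dim K-1$ and is a torsion module. Lemma \ref{lem:restrict} shows that $\omega_{F_\mfk}(0)\neq0$. Hence $\depth H(F_\mfk)\geq\dim K-1\geq b_K$, which proves (1).

In the situation of (2), Lemma \ref{lem:pd} provides a rational vector $\xi$ which lies in an isotropy algebra and at which $D$ does not vanish. Since the $T$-action is Cohen-Macaulay, $\xi$ lies in an isotropy algebra $\mfh$ of dimension $r-1$. Choose an $m$-dimensional subtorus $K$ with $\xi\in\mfk\subset\mfh$. It has a fixed point, and it does not act equivariantly formally because $D_\mfk\neq0$. By Proposition \ref{prop:known}(2) its action is not Cohen-Macaulay.
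\end{proof}

In the next theorem the $T$-action itself need not be Cohen-Macaulay.

\begin{thm}\label{thm:torus}
Assume that the isotropy algebras span $\mft$ and that $c\geq2$.
\begin{enumerate}
\item For every $m$ with $2\leq m\leq c$ there is an $m$-dimensional subtorus $K$ such that $H^*_K(M)$ has dimension one and depth zero.
\item For every $m$ with $2\leq m\leq r-1$ there is an $m$-dimensional subtorus whose action is not Cohen-Macaulay.
\end{enumerate}
\end{thm}
\begin{proof}
To prove (1), choose a subtorus $T_0$ of dimension $m-2$ that acts locally freely, and let $F$ be the minimal complex on $V$ given by Proposition \ref{prop:model}. Then
\[
\dim H(F)=b=r-c\leq r-m=\dim V-2.
\]
So $H(F)$ is a torsion module of depth at most $\dim V-2$, and by Lemma \ref{lem:constant} the leading form $e_F$ is not constant. Consequently $\{\xi\in V\mid\partial_\xi e_F=0\}$ is a proper linear subspace of $V$.

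The isotropy algebras are rational and span $\mft$. Hence one of them contains a rational vector $\tilde\xi$ whose projection $\xi\in V$ along $\mft_0$ satisfies $\partial_\xi e_F\neq0$. By Proposition \ref{prop:pencil} and the density of the rational vectors, $\xi$ lies in a rational plane $U\subset V$ for which $H(F_U)$ is a torsion module of depth zero. Let $K$ be the $m$-dimensional subtorus with Lie algebra $\mft_0\oplus U$. Then $H^*_K(M)$ has depth zero and dimension $b_K\leq1$. Since $0\neq\tilde\xi\in\mfk$, we have $b_K=1$.

For (2) it remains to treat $c<m\leq r-1$. By Corollary \ref{cor:transversal}(2) we may assume that the $T$-action is Cohen-Macaulay. Take a $c$-dimensional subtorus $K$ as in (1), so that $c_K=c-1$. A one-dimensional isotropy algebra of $K$ is contained in an isotropy algebra $\mfh$ of $T$ of dimension $b$, and it equals $\mfh\cap\mfk$ because $b_K=1$. As $m-c+1\leq b$, there is a rational subspace $\mfs$ of dimension $m-c+1$ with $\mfh\cap\mfk\subset\mfs\subset\mfh$.

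The subtorus $K'$ with Lie algebra $\mfk+\mfs$ has dimension $m$, and $b_{K'}\geq\dim\mfs$. Therefore
\[
c_{K'}\leq c-1=c_K\leq c_{K'}.
\]
If the $K'$-action were Cohen-Macaulay, then by Corollary \ref{cor:transversal}(1) the $K$-action would be Cohen-Macaulay as well, contrary to the choice of $K$.
\end{proof}

The loss of depth under restriction is not bounded in terms of the corank or the total Betti number of $M$. The following example is modelled on the fact that ideals with three generators can have arbitrarily large projective dimension, see \cite{Bruns}.

\begin{ex}
Let $n\geq2$, and let $K=T^{2n}$ act on a product of three spheres with Euler classes
\[
f=\prod_i x_i,\qquad g=\prod_j y_j,\qquad h=\prod_{i\neq j}(x_i+y_j)
\]
in $S=\RR[x_1,\dots,x_n,y_1,\dots,y_n]$. This is a restriction of the action of the torus rotating all complex coordinates independently, which is Cohen-Macaulay of corank three. We have $b_K=2n-2$, and $S/(f,g,h)$ is a direct summand of $H^*_K(M)$.

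From $(f,g)=\bigcap_{i,j}(x_i,y_j)$ we get $J:=(f,g):h=\bigcap_i(x_i,y_i)$. This ideal is the tensor product of the ideals $(x_i,y_i)\subset\RR[x_i,y_i]$, so $S/J$ has projective dimension $n+1>2$. The exact sequence
\[
0\longrightarrow S/J\overset{\cdot h}{\longrightarrow} S/(f,g)\longrightarrow S/(f,g,h)\longrightarrow0
\]
shows that $S/(f,g,h)$ has projective dimension $n+2$. Thus $\depth H^*_K(M)\leq n-2=b_K-n$.
\end{ex}

\section{A characterisation of hereditarily Cohen-Macaulay actions}\label{sec:groups}

Let $G$ be a compact connected Lie group acting on $M$, with maximal torus $T$ and Weyl group $W$. The linear span $\mfn$ of the isotropy algebras $\mfg_p$ is invariant under the adjoint action, hence an ideal of $\mfg$.

\begin{lem}\label{lem:span}
The isotropy algebras of the $T$-action span $\mfn\cap\mft$, and $\mfn$ is the Lie algebra of a closed connected normal subgroup $N\subset G$.
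\end{lem}
\begin{proof}
Let $L\subset\mfn\cap\mft$ be the span of the $\mft_p$. It is rational and $W$-invariant. Write $\mfg=\mfz\oplus\bigoplus_i\mfg_i$ as the sum of its centre and its simple ideals. The subspaces $\mft\cap\mfg_i$ are nontrivial, irreducible and pairwise non-isomorphic $W$-modules. Hence
\[
L=(L\cap\mfz)\oplus\bigoplus_{i\in I}(\mft\cap\mfg_i)
\]
for some index set $I$. The ideal generated by $L$ is then $\mfn'=(L\cap\mfz)\oplus\bigoplus_{i\in I}\mfg_i$. It meets $\mft$ in $L$, and it belongs to a closed subgroup because $L\cap\mfz$ is rational. Every element of an isotropy algebra $\mfg_p$ is conjugate to an element of some $\mft_q$, so $\mfn=\mfn'$.
\end{proof}

\begin{thm}\label{thm:main}
Assume that the isotropy algebras span $\mfg$. Then the following conditions are equivalent:
\begin{enumerate}
\item The action of every closed connected subgroup of $G$ is Cohen-Macaulay.
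\item The action of every closed connected subgroup of $G$ is equivariantly injective.
\item The $G$-action is Cohen-Macaulay, some isotropy group has rank at least $\rk G-1$, and the identity component of every isotropy group acts equivariantly formally on $M$.
\end{enumerate}
If $\rk G\geq3$, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{3}
\item For some $m$ with $2\leq m\leq\rk G-1$, the action of every $m$-dimensional torus in $G$ is Cohen-Macaulay.
\end{enumerate}
\end{thm}
\begin{proof}
$(3)\Rightarrow(1)$: By Proposition \ref{prop:known}(1), and since every torus in $G$ is conjugate into $T$, it suffices to consider a subtorus $K\subset T$. If $K$ fixes a point $p$, then it lies in a maximal torus of $G_p$. That torus acts equivariantly formally, hence so does $K$. If $K$ has no fixed point, then neither has $T$. Thus $c_T=1$, and Proposition \ref{prop:corankone}(1) applies.

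$(1)\Rightarrow(2)$ is part of Proposition \ref{prop:known}(4).

Next we show that (2) forces the action of every torus $K$ of dimension at most two to be Cohen-Macaulay. For $b_K=0$ there is nothing to prove. If $b_K=1$, then $H^*_K(M_{b,K})$ has positive depth, and so has its submodule $H^*_K(M)$. This settles all circles, and the remaining case $b_K=\dim K=2$ follows from Corollary \ref{cor:transversal}(2) with $m=1$.

If $\rk G\leq2$, it follows that the actions of all closed connected subgroups are Cohen-Macaulay. The identity components of the isotropy groups then act equivariantly formally by Proposition \ref{prop:known}(2), and $c_G\leq1$ because the isotropy algebras span $\mfg$. So $(2)\Rightarrow(3)$ in this case. If $\rk G\geq3$, we have shown $(2)\Rightarrow(4)$, with $m=2$.

$(4)\Rightarrow(3)$: By Lemma \ref{lem:span} the isotropy algebras of $T$ span $\mft$. Hence Theorem \ref{thm:torus}(2) gives $c_T\leq1$. Now $m>c_T$, so the $T$-action is Cohen-Macaulay by Corollary \ref{cor:transversal}(2), and with it the $G$-action. Every subtorus of $T$ with a fixed point acts equivariantly formally: for $c_T=0$ because $T$ does, and for $c_T=1$ by Proposition \ref{prop:corankone}(2). A maximal torus of an isotropy group is conjugate to such a subtorus, so Proposition \ref{prop:known}(1) completes the proof.
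\end{proof}

For arbitrary actions the bound on the corank persists once $G$ is replaced by $N$.

\begin{cor}\label{cor:general}
For any $G$-action on $M$, if the actions of all two-dimensional tori in $G$ are Cohen-Macaulay, then $b_G\geq\rk N-1$. If in addition $G$ is simple, then the action is locally free or has corank at most one.
\end{cor}
\begin{proof}
By Lemma \ref{lem:span}, the subtorus with Lie algebra $\mfn\cap\mft$ has dimension $\rk N$ and the same isotropy algebras as $T$, and these span its Lie algebra. By Theorem \ref{thm:torus}(1) its corank is at most one. If $G$ is simple, then $\mfn=0$ or $\mfn=\mfg$.
\end{proof}

\begin{ex}
Let $G$ be simple and $H\subset G$ a nontrivial closed connected subgroup. The $G$-action on $G/H$ is Cohen-Macaulay, since $H^*_G(G/H)=H^*(BH)$ is a polynomial ring. By Theorem \ref{thm:main}, this property passes to all closed connected subgroups if and only if $\rk G-\rk H\leq1$ and the isotropy action of $H$ is equivariantly formal.

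For symmetric pairs the last condition always holds \cite{Goertsches}. So every closed connected subgroup of $G$ acts in a Cohen-Macaulay fashion on $\mathrm{SU}(3)/\mathrm{SO}(3)$ and on the oriented real Grassmannians with $G=\mathrm{SO}(n)$, $n\geq5$. In contrast, consider $\mathrm{SU}(n)/\mathrm{SO}(n)$ for $n\geq5$, $\mathrm{SU}(2n)/\mathrm{Sp}(n)$ for $n\geq3$, or $E_6/F_4$. Here all tori with a fixed point act equivariantly formally, and yet the Cohen-Macaulay property fails for tori of every dimension from $2$ to $\rk G-1$.
\end{ex}

The assumption on the isotropy algebras cannot be removed from Theorem \ref{thm:main}. Locally free actions satisfy (1) and have arbitrary corank. The next example shows that $(4)\Rightarrow(1)$ fails too.

\begin{ex}
Let $k\geq2$, and let $T=T^k\times S^1$ act on $(S^3)^k\times S^{2k+1}$ with Euler classes $t_1^2,\dots,t_k^2$ and $s\,t_1\cdots t_k$. The only nonzero isotropy algebra is the Lie algebra of $S^1$. The class of $t_1\cdots t_k$ in $H^*_T(M)$ is nonzero and is annihilated by all linear forms, so the action is not Cohen-Macaulay.

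A proper subtorus $K$ either acts locally freely or contains $S^1$. In the second case some nonzero linear form $\ell$ in the $t_i$ vanishes on $\mfk$. As $t_1\cdots t_k\in(t_1^2,\dots,t_k^2,\ell)$, the last Euler class lies on $\mfk$ in the ideal of the others. So $H^*_K(M)$ consists of two copies of the Koszul homology of the $t_i^2|_\mfk$, which is finitely generated and free over $\RR[s]$. Hence the action of every proper subtorus is Cohen-Macaulay.
\end{ex}

\begin{que}
Is there a geometric characterisation of condition (1) of Theorem \ref{thm:main} when $0\neq\mfn\neq\mfg$? By Corollary \ref{cor:general}, only actions with $b_G\geq\rk N-1$ have to be considered.
\end{que}

\begin{thebibliography}{99}

\bibitem{AFP} C.~Allday, M.~Franz and V.~Puppe, \emph{Equivariant cohomology, syzygies and orbit structure}, Trans. Amer. Math. Soc. \textbf{366} (2014), 6567--6589.

\bibitem{AP} C.~Allday and V.~Puppe, \emph{Cohomological methods in transformation groups}, Cambridge University Press, 1993.

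\bibitem{Bruns} W.~Bruns, \emph{``Jede'' endliche freie Aufl\"osung ist freie Aufl\"osung eines von drei Elementen erzeugten Ideals}, J. Algebra \textbf{39} (1976), 429--439.

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, Cambridge University Press, 1993.

\bibitem{Crainic} M.~Crainic, \emph{On the perturbation lemma, and deformations}, arXiv:math/0403266.

\bibitem{Franz} M.~Franz, \emph{Syzygies in equivariant cohomology for non-abelian Lie groups}, arXiv:1409.0681.

\bibitem{Goertsches} O.~Goertsches, \emph{The equivariant cohomology of isotropy actions on symmetric spaces}, Doc. Math. \textbf{17} (2012), 79--94.

\bibitem{GR} O.~Goertsches and S.~Rollenske, \emph{Torsion in equivariant cohomology and Cohen-Macaulay $G$-actions}, arXiv:1009.0120.

\bibitem{GT} O.~Goertsches and D.~T\"oben, \emph{Torus actions whose equivariant cohomology is Cohen-Macaulay}, J. Topol. \textbf{3} (2010), 819--846; arXiv:0912.0637.

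\bibitem{OSS} C.~Okonek, M.~Schneider and H.~Spindler, \emph{Vector bundles on complex projective spaces}, Birkh\"auser, 1980.

\end{thebibliography}

\end{document}
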